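\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem*{MT1}{Theorem 1}
\newtheorem*{MT2}{Theorem 2}
\newtheorem*{MT3}{Theorem 3}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\ind}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ball}{B_{\rho}}
\newcommand{\x}{\mathsf{x}}

\title[A coupling proof of the Poisson law for balls]{A coupling proof of the Poisson law with error terms for visits to balls in non-uniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haydn and Wasilewska showed that, for systems modelled by a Young tower with polynomial tails, the number of visits to a ball of small radius $\rho$ is nearly Poisson distributed. The error and the measure of the excluded centres are bounded by negative powers of $|\log\rho|$. We give a short proof. It rests on one coupling of two orbits, in which a time lag is allowed, and it does not use the decay of correlations of the map. It works for every tail exponent larger than one and bounds the error in total variation.
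\end{abstract}

\maketitle

\section{Introduction}

By Kac's theorem~\cite{K47}, an ergodic map takes on average $1/\mu(B)$ steps to return to a set $B$. One therefore counts the visits to $B$ during $t/\mu(B)$ steps, and for small sets in a chaotic system one expects a Poisson distribution with mean $t$. For cylinder sets, results of this kind go back to Doeblin~\cite{Doe} and Pitskel~\cite{Pit}; see also~\cite{HSV} and the survey~\cite{H13}.

For metric balls $\ball$, Chazottes and Collet~\cite{CC13} treated Young towers~\cite{LSY98,LSY99} with exponential tails and one-dimensional unstable leaves. Haydn and Wasilewska~\cite{HW} allowed polynomial tails of degree $\lambda>4$ and leaves of any dimension, with an error which is a negative power of $|\log\rho|$. A version without towers is in~\cite{HY}. The shortest argument for such towers that we know is that of P\`ene and Saussol~\cite{PS}. It covers all $\lambda>1$ but gives no error term. Su and Bunimovich~\cite{SB} also allow $\lambda>1$. Under further hypotheses on a first return map they obtain a power of $\rho$, with constants that depend on the centre. These proofs start from the abstract theorem of~\cite{CC13}, or a variant, which splits the error into a long range part and a short range part. The first is estimated from a rate of mixing for the map or its tower, and the second requires a separate study. Recently Kirsebom, Kunde and Persson~\cite{KKP} gave a proof by generating functions for exponentially mixing interval maps.

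Here we prove the theorem of~\cite{HW} from the following observation. The number of visits during a very long time hardly changes if the orbit is delayed by a few steps. So it is enough to make the orbit of a point in the ball follow an independent orbit \emph{up to a time lag}. The two orbits need not reach the base of the tower simultaneously, and hence only the uniformly hyperbolic return map is involved. The same coupling controls short returns, because a point which comes back close to itself forces the independent orbit to enter a prescribed small ball. The proof thus needs no decay of correlations for the tower, no aperiodicity, no smoothing of indicator functions, no sums over cylinders meeting a ball, and no dimension theory. Once the coupling has been built, the proof of the main theorem does not refer to the tower again.

The ingredients have their own history. Coupling with a lag is the shift-coupling of Aldous and Thorisson~\cite{AT}, which Korepanov~\cite{Kor} used for invariance principles of non-uniformly expanding maps. The independent copy is made as in Berbee's lemma~\cite{Ber}. Comparing a conditioned process with an unconditioned one is the usual route to Poisson approximation~\cite{BHJ,HSV}, and the idea that an induced map governs return statistics is in~\cite{BSTV}. As in~\cite{C01,PS}, we bound the set of recurrent points globally before localising to balls. Lemmas~\ref{average} and~\ref{poissonlemma} are variants of results of~\cite{CC13}, and we include their proofs. The only facts we quote from dynamics are the standard properties of the return map in Section~\ref{YoungTower}.

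The results are stated in Section~\ref{results}, and Section~\ref{YoungTower} recalls the tower. The main result, Theorem~1, is proved in Section~\ref{ProofTheorem}, using an elementary lemma from Section~\ref{poisson}. Sections~\ref{VeryShortReturns} and~\ref{SRBmeasure} recover the two further theorems of~\cite{HW}, on smooth maps, and are not needed for Theorem~1.

\section{Results}\label{results}

Let $T$ be a Borel map of a compact metric space $(M,d)$ with an invariant probability measure $\mu$. Balls are open. For $\mathfrak a>0$ the centres with very short returns form the set
$$
\mathcal V_\rho(\mathfrak a)=\{\x\in M:\ \ball(\x)\cap T^n\ball(\x)\ne\varnothing\text{ for some }1\le n<\mathfrak a|\log\rho|\}.
$$
For $t>0$ the visits to $\ball(\x)$ are counted by
$$
S=\sum_{n=0}^{N-1}\ind_{\ball(\x)}\circ T^n,\qquad N=\lfloor t/\mu(\ball(\x))\rfloor .
$$

\begin{MT1}
Let $(M,T)$ be modelled by a Young tower whose tail has degree $\lambda>1$, and let its SRB measure $\mu$ be regular with exponents $a,b>0$; the precise hypotheses are (A1)--(A4) in Section~\ref{assumptions}. Let $\mathfrak a>0$ and
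$$
0<\kappa\le a,\qquad 0<\kappa'\le b,\qquad \kappa+\kappa'<\lambda-1 .
$$
Then there are a constant $C$ and, for all small $\rho$, sets $\mathcal X_\rho$ with $\mu(\mathcal X_\rho)\le C|\log\rho|^{-\kappa'}$ such that
\begin{equation}\label{main}
\sum_{k=0}^\infty\Bigl|\mu(S=k)-e^{-t}\frac{t^k}{k!}\Bigr|\le C(1+t)^2|\log\rho|^{-\kappa}
\end{equation}
for all $\x\notin\mathcal X_\rho\cup\mathcal V_\rho(\mathfrak a)$ and all $t>0$.
\end{MT1}

\noindent Theorem~1 of~\cite{HW} concerns the case $\lambda>4$, $b=\frac{\lambda-4}3$. It bounds each term of the sum, for some $\mathfrak a$ and some $\kappa,\kappa'\in(0,\frac{\lambda-4}2)$. The hypotheses are compared in Section~\ref{assumptions}.

For Lipschitz maps the set of very short returns is small as well.

\begin{MT2}
In Theorem~1 suppose also that $T$ is Lipschitz with constant $A\ge2$ and that $\mathfrak a\le(4\log A)^{-1}$. Then $\mu(\mathcal X_\rho\cup\mathcal V_\rho(\mathfrak a))=\OO(|\log\rho|^{-\kappa'})$.
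\end{MT2}

If the measure is absolutely continuous on unstable leaves, its regularity need not be assumed.

\begin{MT3}
Let $T$ be a $C^2$ diffeomorphism of a compact Riemannian manifold, modelled by a Young tower whose tail has degree $\lambda>1$, and let $\mu$ be its SRB measure; the precise hypotheses are in Section~\ref{SRBmeasure}. If $\kappa,\kappa'>0$ and $\kappa+\kappa'<\lambda-1$, then \eqref{main} holds for all small $\rho$ and all $\x$ outside a set of measure $\OO(|\log\rho|^{-\kappa'})$.
\end{MT3}

\noindent In~\cite{HW} these two theorems have $\lambda>9$, $\kappa<\frac{\lambda-4}2$ and $\kappa'\le\frac{\lambda-9}4$.

We write $L=|\log\rho|$ and always take $\rho$ small. Constants implied by $\OO$ may depend on the system, on $\mathfrak a$ and on the exponents, but not on $\rho$, $\x$ or $t$.

\section{Young Tower}\label{YoungTower}

We recall the setting of~\cite{LSY98,LSY99}.

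\medskip
\noindent{\bf (I) Partition, leaves and return time:}
The base is a Borel set $\Lambda\subset M$. It is partitioned into stable leaves $\gamma^s$ and also into unstable leaves $\gamma^u$, and each $\gamma^s$ meets each $\gamma^u$ in exactly one point. The unstable leaves carry reference measures $\hat m_{\gamma^u}$. Up to a null set, $\Lambda$ is the disjoint union of countably many sets $\Lambda_i$, each a union of stable leaves. The return time $R\ge1$ is constant on each $\Lambda_i$. The return map $\hat T=T^R$ sends stable leaves into stable leaves, and it sends each $\gamma^u\cap\Lambda_i$ bijectively onto an unstable leaf.

\medskip
\noindent{\bf (II) Separation time:}
The \emph{itinerary} $(i_k)_{k\ge0}$ of $x\in\Lambda$ is given by $\hat T^kx\in\Lambda_{i_k}$. We ignore the null set where it is undefined. An \emph{$n$-cylinder} is the set of points with given $i_0,\dots,i_{n-1}$. The separation time $s(x,x')$ is the first index at which the itineraries of $x$ and $x'$ differ.

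\medskip
\noindent{\bf (III) The Jacobian:}
There are $C_0$ and $\alpha\in(0,1)$ such that the Jacobian $J\hat T$ with respect to the reference measures satisfies
$$
\Bigl|\log\frac{J\hat T(x)}{J\hat T(x')}\Bigr|\le C_0\alpha^{s(\hat Tx,\hat Tx')}
\qquad\text{and}\qquad
\Bigl|\log\prod_{k\ge n}\frac{J\hat T(\hat T^kx)}{J\hat T(\hat T^kx')}\Bigr|\le C_0\alpha^n
$$
for $x,x'\in\gamma^u\cap\Lambda_i$ and for $x,x'\in\gamma^s$ respectively. The product with $n=0$ is the Jacobian of the stable holonomy between unstable leaves.

\medskip
\noindent{\bf (IV) The SRB measure:}
By~\cite{LSY98}, $\hat T$ preserves a probability measure $m$ whose conditional measures $m_{\gamma^u}$ are uniformly comparable to $\hat m_{\gamma^u}$. If $\bar R=\int R\,dm<\infty$, the SRB measure of $T$ is
\begin{equation}\label{srb}
\mu(E)=\frac1{\bar R}\sum_{j\ge0}m(\{R>j\}\cap T^{-j}E).
\end{equation}
The quotient of $\hat T$ along stable leaves is a Gibbs--Markov map with full branches~\cite[Section~3]{LSY98}, and such maps are exponentially $\psi$-mixing~\cite[Section~1]{AD}. This means that, after increasing $C_0$ and $\alpha<1$,
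\begin{equation}\label{mixing}
\bigl|m(\hat T^{-(n+q)}E\mid\zeta)-m(E)\bigr|\le C_0\alpha^q\,m(E)
\end{equation}
for every $n$-cylinder $\zeta$, every $q\ge0$ and every measurable set $E$ determined by the itinerary. This property does not involve the values of $R$.

\section{Proof of Theorem~1}\label{ProofTheorem}

We list the assumptions and draw two consequences from them. The coupling is built in Section~\ref{sec.coupling}. It is then used twice: in Section~\ref{sec.forbidden} to bound the forbidden set, and in Section~\ref{sec.error} to bound the error.

\subsection{Assumptions}\label{assumptions}\

\medskip
\noindent(A1) \emph{Contraction along leaves.} For $n\ge0$,
\begin{align*}
d(T^jx,T^jx')&\le C_0\alpha^{s(x,x')}&&\text{if }x,x'\in\gamma^u\cap\Lambda_i,\ \ 0\le j<R(x),\\
d(T^j\hat T^nx,T^j\hat T^nx')&\le C_0\alpha^{n}&&\text{if }x,x'\in\gamma^s,\ \ 0\le j<R(\hat T^nx).
\end{align*}

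\noindent(A2) \emph{Polynomial tail.} $m(R>k)=\OO(k^{-\lambda})$, where $\lambda>1$.

\medskip
\noindent(A3) \emph{Covering property.} There is $D$ such that every ball in $M$ can be covered by $D$ balls of a quarter of its radius.

\medskip
\noindent(A4) \emph{Regularity of the measure.} There are $a,b,w,\varsigma,C_1>0$ and sets $\mathcal E_\rho$ with $\mu(\mathcal E_\rho)\le C_1|\log\rho|^{-b}$ such that, for small $\rho$ and $\x\notin\mathcal E_\rho$,
\begin{enumerate}
\item[(a)] $\mu\bigl(B_{\rho+\rho^w}(\x)\setminus B_{\rho-\rho^w}(\x)\bigr)\le C_1|\log\rho|^{-a}\mu(\ball(\x))$,
\item[(b)] $\mu(\ball(\x))\le C_1\rho^{\varsigma}$.
\end{enumerate}

\medskip
\noindent{\bf Remark.} All of these are used in the proof in~\cite{HW}. We have made explicit three points which its list of assumptions leaves implicit.

First, (A1) includes the times between returns. This is how contraction is applied in Lemma~4.5 and Section~4.6 there.

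Second, the theorem in~\cite{HW} is phrased for a compact metric space, but its proof relies on a covering lemma for Riemannian manifolds (Lemma~4.6 there). We need only (A3), which holds on every compact subset of such a manifold. We make no claim for spaces without this property.

Third, geometric regularity is written there as $m_{\gamma^u}(\ball)=\OO(\rho^{\varsigma'})$ for all unstable leaves. It is applied to the leaves on every level of the tower (Section~4.7), and also directly in the form (b) (Sections~4.5 and~4.9). The former implies the latter: the $j$th term of~\eqref{srb} is then $\OO(\min\{\rho^{\varsigma'},j^{-\lambda}\})$, which gives (b) with $\varsigma=\varsigma'(1-1/\lambda)$.

We do not need the remaining hypotheses of~\cite{HW}. These are aperiodicity, the lower bound for $\mu(\ball)$, the inequality between $\lambda$ and the dimensions, and the summable family of annulus bounds.

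\subsection{Two consequences of the assumptions}

\begin{lem}\label{diameter}
If $q\ge1$ and $s(x,x')\ge2q$, then $d(T^j\hat T^qx,T^j\hat T^qx')\le2C_0\alpha^q$ for $0\le j<R(\hat T^qx)$.
\end{lem}

\begin{proof}
The point $x''=\gamma^s(x)\cap\gamma^u(x')$ has the same itinerary as $x$. So $\hat T^qx''$ and $\hat T^qx'$ lie on one unstable leaf and have separation time at least $q$. Apply the first inequality of (A1) to this pair and the second to $x,x''$.
\end{proof}

The next lemma says that a small measure is relatively small on most balls; compare~\cite[Lemma~A.3]{CC13}. The proof is familiar from kernel regression~\cite{DW}.

\begin{lem}\label{average}
For every finite Borel measure $\nu$ on $M$ and every $\omega>0$,
$$
\mu\{\x:\ \nu(B_{2\rho}(\x))\ge\omega\,\mu(\ball(\x))\}\le D\,\nu(M)/\omega .
$$
\end{lem}

\begin{proof}
Note that $\mu(\ball(\x))>0$ for almost every $\x$. A ball $Q$ of radius $\rho/2$ lies in $\ball(\x)$ whenever $\x\in Q$, so $\int_Q\mu(\ball(\x))^{-1}d\mu(\x)\le1$. By Fubini's theorem and (A3),
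$$
\int\frac{\nu(B_{2\rho}(\x))}{\mu(\ball(\x))}\,d\mu(\x)=\int\!\!\int_{B_{2\rho}(v)}\frac{d\mu(\x)}{\mu(\ball(\x))}\,d\nu(v)\le D\,\nu(M).
$$
Now use Markov's inequality.
\end{proof}

\subsection{The coupling}\label{sec.coupling}

We construct an orbit which starts near one point and soon follows the orbit of a second point, independent of the first.

\begin{prop}\label{coupling}
Let $0<\sigma<\lambda-1$. There is $\theta\in(0,1)$ such that for every large integer $p$ one can define, on one probability space, random points $y,\tilde y,z\in M$ and an event $F$ with $\PP(F)\le p^{-\sigma}$ so that:
\begin{enumerate}
\item[(i)] $y$ and $z$ have law $\mu$, the point $z$ is independent of $\tilde y$, and $d(y,\tilde y)\le\theta^p$;
\item[(ii)] outside $F$ there are random times $1\le\tau,\tau'\le p$ with
$$
d(T^{\tau+n}y,T^{\tau'+n}z)\le\theta^p\qquad\text{for all }n\ge0.
$$
\end{enumerate}
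\end{prop}

\begin{proof}
Put $K=2(1+C_0)\bar R$, $q=\lfloor p/(6K)\rfloor$ and $\theta=\alpha^{1/(7K)}$, so that $2C_0\alpha^q\le\theta^p$ for large $p$. Write $r_k=R(\hat T^kx)$.

\medskip
\noindent{\bf (I)} \emph{The points $y$ and $\tilde y$.} Choose $(x,j)$ at random from the set $\{x\in\Lambda,\ 0\le j<r_q\}$, according to the product of $m/\bar R$ and counting measure. Since $m$ is $\hat T$-invariant, $y=T^j\hat T^qx$ has law $\mu$ by~\eqref{srb}. For $n>q$, given $j$ and the $n$-cylinder $\zeta$ of $x$, the law of $x$ is $m(\,\cdot\mid\zeta)$, so \eqref{mixing} applies to it. In terms of the itinerary of $x$ let
$$
U=(j,i_0,\dots,i_{2q-1}),\qquad V=(i_{3q},i_{3q+1},\dots).
$$
The variable $U$ takes countably many values, and by Lemma~\ref{diameter} it determines $y$ to within $\theta^p$. Selecting one possible position of $y$ for each value gives a function $\tilde y$ of $U$ with $d(y,\tilde y)\le\theta^p$.

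\medskip
\noindent{\bf (II)} \emph{The point $z$.} By~\eqref{mixing}, the law of $V$ given any value of $U$ differs from its unconditional law by at most $2C_0\alpha^q$ on every set. Couple these two laws maximally for each value of $U$. This gives a sequence $V'$ which has the law of $V$, is independent of $U$, and satisfies $\PP(V'\ne V)\le\theta^p$. Using fresh randomness, draw $(x',j')$ from the conditional law of $(x,j)$ given $V$, evaluated at $V'$. Then $(x',j')$ has the law of $(x,j)$ and is independent of $U$. Thus $z=T^{j'}\hat T^qx'$ satisfies (i).

Let $\tau=r_q+\dots+r_{4q-1}-j\ge1$, so that $T^\tau y=\hat T^{4q}x$, and define $\tau'$ from $(x',j')$ in the same way. If $V=V'$, then $\hat T^kx$ and $\hat T^kx'$ have the same itinerary for every $k\ge3q$. Lemma~\ref{diameter}, applied to each of these pairs, gives the inequality in (ii). So we take
$$
F=\{V\ne V'\}\cup\{\tau>p\}\cup\{\tau'>p\}.
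$$

\medskip
\noindent{\bf (III)} \emph{The size of $\tau$.} Let $h=p/\log^2p$. By (A2), $\PP(r_q>h)=\bar R^{-1}\int_{R>h}R\,dm=\OO(h^{1-\lambda})$. For $k>q$, \eqref{mixing} with gap zero shows that the law of $r_k$ given $i_0,\dots,i_{k-1}$ is at most $1+C_0$ times the law of $R$ under $m$. Hence $\PP(r_k>h)=\OO(h^{-\lambda})$. Moreover, since $e^u\le1+2u$ on $[0,1]$,
$$
\mathbb E\bigl(e^{\min\{r_k,h\}/h}\bigm|i_0,\dots,i_{k-1}\bigr)\le1+K/h\le e^{K/h}.
$$
So $W=\sum_{k=q}^{4q-1}\min\{r_k,h\}$ satisfies $\mathbb E\,e^{W/h}\le e^{1+3qK/h}\le e^{1+p/(2h)}$. We have $\tau\le W$ unless one of these $r_k$ exceeds $h$. Markov's inequality now gives
$$
\PP(\tau>p)\le\OO(h^{1-\lambda}+qh^{-\lambda})+e^{1-p/(2h)}=o(p^{-\sigma}).
$$
As $\tau'$ has the same law as $\tau$, we get $\PP(F)\le p^{-\sigma}$ for large $p$.
\end{proof}

\subsection{The forbidden set $\mathcal X_\rho$}\label{sec.forbidden}

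From now on let
$$
\sigma=\kappa+\kappa',\qquad J=\lfloor\mathfrak aL\rfloor,\qquad p=\lfloor L^2\rfloor,\qquad\eta=\max\{\theta^J,\rho^{1/3}\}.
$$
Then $2\rho<\eta\le\rho^c$ for some constant $c>0$, and in particular $\mu(\mathcal E_{5\eta})=\OO(L^{-b})$. Short returns are recorded by the set
$$
\mathcal N_\rho=\{v\in M:\ B_\eta(v)\not\subset\mathcal E_{5\eta}\ \text{ and }\ d(v,T^nv)<\eta\text{ for some }J\le n\le p\}.
$$

\begin{lem}\label{short}
$\mu(\mathcal N_\rho)=\OO(L^{-\sigma})$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{coupling} with $J$ in place of $p$. Suppose that $y\in\mathcal N_\rho$, with return time $n$, and that $F$ does not occur. Then $B_{3\eta}(\tilde y)\subset B_{5\eta}(\x)$ for some $\x\notin\mathcal E_{5\eta}$, so
$$
\mu(B_{3\eta}(\tilde y))\le C_1(5\eta)^\varsigma .
$$
Since $n\ge J\ge\tau$, the orbit of $z$ is in $B_{3\eta}(\tilde y)$ at the time $n-\tau+\tau'\in[1,2p]$. But given $\tilde y$, each iterate of $z$ has law $\mu$. Therefore
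$$
\mu(\mathcal N_\rho)\le J^{-\sigma}+2p\,C_1(5\eta)^\varsigma=\OO(L^{-\sigma}).\qedhere
$$
\end{proof}

For the rest of the proof let $y,\tilde y,z,F$ be given by Proposition~\ref{coupling} for $p$ itself. They do not depend on any centre. Let $G=F\cup\{y\in\mathcal N_\rho\}$. The measure $\nu(E)=\PP(G\cap\{y\in E\})$ has mass $\OO(L^{-\sigma})$. Define
$$
\mathcal X_\rho=\mathcal E_\rho\cup\mathcal E_{5\eta}\cup\{\x:\ \nu(\ball(\x))\ge L^{-\kappa}\mu(\ball(\x))\}.
$$
By Lemma~\ref{average}, $\mu(\mathcal X_\rho)=\OO(L^{-b}+L^{\kappa-\sigma})=\OO(L^{-\kappa'})$, as required.

\subsection{Estimate of the error}\label{sec.error}

Fix $\x\notin\mathcal X_\rho\cup\mathcal V_\rho(\mathfrak a)$. Write $B=\ball(\x)$, $\varepsilon=\mu(B)>0$ and $S_n=\sum_{i=0}^{n-1}\ind_B\circ T^i$, and let $\mathcal A$ be the annulus in (A4)(a). By Lemma~\ref{poissonlemma}, the left side of~\eqref{main} is at most
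\begin{equation}\label{total}
2(1+t)\varepsilon+2\sum_{n=0}^{N-1}\mathcal R_n,
\end{equation}
where
\begin{equation}\label{Rn}
\mathcal R_n=\sum_{k\ge0}\bigl|\mu(B\cap\{S_n\circ T=k\})-\varepsilon\,\mu(S_n=k)\bigr|.
\end{equation}

Fix $n<N$. Let $Z$ be the set of points which visit $\mathcal A$ at a time in $[1,n+p]$, or visit $B$ at a time $i\ge1$ with $i\le p$ or $|i-n|<p$. By invariance and (A4),
$$
\mu(Z)\le(N+p)\mu(\mathcal A)+3p\varepsilon=\OO((1+t)L^{-\kappa}).
$$
We claim that outside the three events
\begin{equation}\label{events}
\{y\in\mathcal A\},\qquad G\cap\{y\in B\},\qquad\{\tilde y\in B,\ z\in Z\},
\end{equation}
either $y,\tilde y\notin B$, or else $y,\tilde y\in B$ and $S_n(Ty)=S_n(Tz)$.

Indeed, $\theta^p<\rho^w$. So if two points are within $\theta^p$ of each other and exactly one of them is in $B$, then both are in $\mathcal A$. Hence $y\in B$ if and only if $\tilde y\in B$. Suppose that both are in $B$, so that $G$ does not occur and $z\notin Z$.

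The point $y$ does not return to $B$ before time $J$, because $\x\notin\mathcal V_\rho(\mathfrak a)$. It does not return during $[J,p]$ either, because $y\notin\mathcal N_\rho$, while $\x\in B_\eta(y)\setminus\mathcal E_{5\eta}$ and $2\rho<\eta$. Thus $S_n(Ty)$ is the number of visits of $y$ to $B$ during $[\tau,n]$. Since the orbit of $z$ avoids $\mathcal A$, property (ii) shows that this is the number of visits of $z$ during $[\tau',n-\tau+\tau']$. That interval, which may be empty, differs from $[1,n]$ only in times $i$ with $i\le p$ or $|i-n|<p$, and $z$ makes no visit at such times. This proves the claim.

By (i),
$$
\PP(\tilde y\in B,\ S_n(Tz)=k)=\PP(\tilde y\in B)\,\mu(S_n=k)\qquad\text{and}\qquad|\PP(\tilde y\in B)-\varepsilon|\le\mu(\mathcal A).
$$
So $\mathcal R_n$ is at most $\mu(\mathcal A)$ plus twice the total probability of the events~\eqref{events}. Using independence once more for the third event, we obtain
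$$
\mathcal R_n\le3\mu(\mathcal A)+2\nu(B)+2(\varepsilon+\mu(\mathcal A))\,\mu(Z)=\OO\bigl((1+t)L^{-\kappa}\varepsilon\bigr).
$$
Since $N\varepsilon\le t$ and $\varepsilon\le C_1\rho^\varsigma$, the quantity~\eqref{total} is $\OO((1+t)^2L^{-\kappa})$. This proves Theorem~1.\qed

\section{Very Short Returns and Proof of Theorem~2}\label{VeryShortReturns}

As in~\cite[Lemma~4.1]{CC13}, we repeat a very short return to obtain a longer one. Let $\x\in\mathcal V_\rho(\mathfrak a)$. There are $v$ and $1\le n\le J$ with $v,T^nv\in\ball(\x)$, so $d(\x,T^n\x)\le2A^n\rho$. Choose $k$ with $J\le kn\le2J$. Since $A\ge2$ and $A^{2J}\le\rho^{-1/2}$,
$$
d(\x,T^{kn}\x)\le\sum_{i=0}^{k-1}A^{in}\,d(\x,T^n\x)\le4A^{kn}\rho\le4\rho^{1/2}<\eta .
$$
Hence $\mathcal V_\rho(\mathfrak a)\subset\mathcal N_\rho\cup\mathcal E_{5\eta}$. By Lemma~\ref{short} this set has measure $\OO(L^{-\sigma}+L^{-b})=\OO(L^{-\kappa'})$.\qed

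\section{Absolutely Continuous Measures}\label{SRBmeasure}

Let $T$ be a $C^2$ diffeomorphism of a compact Riemannian manifold $M$, with a Young tower satisfying (A1) and (A2). We assume that the unstable leaves lie on a measurable family of embedded cubes $[0,1]^{n_u}\to M$, $n_u\ge1$, and that the measures $m_{\gamma^u}$ have uniformly bounded densities with respect to Lebesgue measure on these cubes. The embeddings are to be uniformly bi-Lipschitz and uniformly $C^{1+\beta}$ for some $\beta\in(0,1]$. The case $\beta=1$ is the flatness of the leaves used in the proof of~\cite[Proposition~6.1]{HW}.

\subsection{Regularity of the SRB measure}

As in that proof, the geometric point is that a nearly straight curve spends little time in a thin annulus.

\begin{prop}\label{regular}
For every $a\in(0,\lambda-1)$, assumption (A4) holds with $b=\lambda-1-a$, $w=2$ and $\varsigma=\frac12$.
\end{prop}

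\begin{proof}
Let $\ell$ be Lebesgue measure on $[0,1]$. Slicing the cubes into parallel segments gives $m\le\int\gamma_*\ell\,d\pi(\gamma)$, where $\pi$ is a finite measure on a family of uniformly bi-Lipschitz, uniformly $C^{1+\beta}$ curves $\gamma:[0,1]\to M$.

Put $H=\rho^{-\beta/14}$. The first two derivatives of $T^{\pm j}$ grow at most exponentially in $j$. So there is $c_0>0$ such that for $j\le c_0L$ every curve $g=T^j\circ\gamma$ is $H$-bi-Lipschitz, and $g'$ has $\beta$-H\"older constant at most $H$ in normal charts of a fixed small radius. Let
$$
\mu_0=\sum_{0\le j\le c_0L}\int(T^j\circ\gamma)_*\ell\,d\pi(\gamma),
$$
and let $\mu_1$ be the part of~\eqref{srb} with $j>c_0L$. Then $\mu\le\mu_0+\mu_1$, $\mu_0(M)=\OO(L)$ and $\mu_1(M)=\OO(L^{1-\lambda})$.

Let $\x\in M$ and $\mathcal A=B_{\rho+\rho^2}(\x)\setminus B_{\rho-\rho^2}(\x)$. Suppose that one of the curves $g$ has $g(s_0)\in\mathcal A$. Every $s$ with $g(s)\in\mathcal A$ satisfies $|s-s_0|\le4H\rho$. On this interval, in normal coordinates at $\x$, the curve stays within $H(4H\rho)^{1+\beta}$ of its tangent line $g(s_0)+(s-s_0)g'(s_0)$. So whenever $g(s)\in\mathcal A$, the tangent line is in the Euclidean shell with radii $\rho\pm h$, where $h=17H^3\rho^{1+\beta}<\rho$. A line meets this shell in length at most $4\sqrt{\rho h}$, and ours has speed at least $1/(2H)$. Hence $g_*\ell(\mathcal A)\le8H\sqrt{\rho h}$. On the other hand $g_*\ell(B_{2\rho}(\x))\ge\rho/(2H)$, since $g$ is $H$-Lipschitz. The ratio of these bounds is $c_1\rho^{\beta/4}$ with $c_1=16\sqrt{17}$. Summing over the curves gives
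$$
\mu(\mathcal A)\le\nu(B_{2\rho}(\x)),\qquad\text{where }\nu=c_1\rho^{\beta/4}\mu_0+\mu_1 .
$$

Let $\mathcal E_\rho=\{\x:\nu(B_{2\rho}(\x))\ge L^{-a}\mu(\ball(\x))\}$. Since $\nu(M)=\OO(L^{1-\lambda})$, Lemma~\ref{average} gives $\mu(\mathcal E_\rho)=\OO(L^{-b})$. For $\x\notin\mathcal E_\rho$ we have (A4)(a), and also $\mu_1(\ball(\x))\le L^{-a}\mu(\ball(\x))$. The latter implies $\mu(\ball(\x))\le2\mu_0(\ball(\x))=\OO(LH\rho)$, which gives (A4)(b).
\end{proof}

\subsection{Proof of Theorem~3}

A compact manifold satisfies (A3), and $T$ is Lipschitz. Proposition~\ref{regular} gives (A4) with $a=\kappa$ and $b=\lambda-1-\kappa>\kappa'$. Now apply Theorems~1 and~2.\qed

\section{Poisson Approximation Lemma}\label{poisson}

The following is the telescoping argument of~\cite[Theorem~2.1]{CC13}, written with generating functions and without a gap.

\begin{lem}\label{poissonlemma}
Let $T$ preserve a probability measure $\mu$, let $\varepsilon=\mu(B)>0$ and $N=\lfloor t/\varepsilon\rfloor$. With $S_n=\sum_{i=0}^{n-1}\ind_B\circ T^i$ and $\mathcal R_n$ as in~\eqref{Rn},
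$$
\sum_{k\ge0}\Bigl|\mu(S_N=k)-e^{-t}\frac{t^k}{k!}\Bigr|\le2(1+t)\varepsilon+2\sum_{n=0}^{N-1}\mathcal R_n .
$$
\end{lem}

\begin{proof}
For a power series in $u$ let $\|\cdot\|$ be the sum of the absolute values of the coefficients. This norm is submultiplicative, and probability generating functions have norm one. Put $\phi_n=\int u^{S_n}d\mu$. Since $S_{n+1}=\ind_B+S_n\circ T$,
$$
\phi_{n+1}=\phi_n+(u-1)\int_Bu^{S_n\circ T}d\mu,
$$
and therefore $\|\phi_{n+1}-(1+\varepsilon(u-1))\phi_n\|\le2\mathcal R_n$. Also
$$
\|1+\varepsilon(u-1)-e^{\varepsilon(u-1)}\|=2\varepsilon(1-e^{-\varepsilon})\le2\varepsilon^2 .
$$
Starting from $\phi_0=1$, induction gives $\|\phi_N-e^{N\varepsilon(u-1)}\|\le2N\varepsilon^2+2\sum_{n<N}\mathcal R_n$. Finally $N\varepsilon\le t$, and
$$
\|e^{N\varepsilon(u-1)}-e^{t(u-1)}\|\le\|1-e^{(t-N\varepsilon)(u-1)}\|\le2(t-N\varepsilon)\le2\varepsilon.\qedhere
$$
\end{proof}

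\end{document}
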